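\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Cur}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Spy}{\mathrm{S}}

\title{Counting minimal spines of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spine; length functional; measured laminations; mapping class group}
\subjclass[2020]{57K20; 32G15; 49Q20}

\begin{document}

\begin{abstract}
A minimal spine of a surface is a trivalent geodesic graph with angles $\frac{2\pi}3$ whose complement is a disc. Martelli, Novaga, Pluda and Riolo showed that a flat torus has finitely many of them up to isometry, and left open whether this holds for closed hyperbolic surfaces. We prove that it fails for every such surface $X$. In genus $g$, the number of minimal spines of length at most $L$ is asymptotic to $c_gB(X)L^{6g-6}$, where $c_g>0$ and $B$ is Mirzakhani's function. In fact a positive proportion of all trivalent spines are isotopic to minimal ones, and this proportion is a rational number depending only on $g$.

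We also describe the shape of a typical minimal spine, and we prove that the spine systole is a topological Morse function.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we count the minimal spines of closed hyperbolic surfaces. We show that there are always infinitely many, we determine their asymptotic number, and then we describe what most of them look like.

\smallskip

A \emph{spine} of a closed orientable surface of positive genus is an embedded finite graph whose complement is an open disc. Following Martelli, Novaga, Pluda and Riolo \cite{MNPR}, we call a spine \emph{minimal} if it is trivalent, its edges are geodesic, and all its angles are $\frac{2\pi}3$. On a hyperbolic surface of genus $g$ a minimal spine is a strict local minimum of length, and by cutting along it we obtain a convex fundamental polygon with $12g-6$ sides.

It is proved in \cite{MNPR} that shortest spines exist and are minimal, and that each flat torus carries finitely many minimal spines up to isometry. The authors classify these completely and ask for a similar understanding in higher genus. There they prove finiteness under a bound on the length, and leave the following open.

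\begin{question}\label{q}
Is the set of minimal spines of a closed hyperbolic surface finite?
\end{question}

The answer is \emph{no} for every surface, and the number of minimal spines obeys the same law as the number of simple closed geodesics \cite{M1}. Let $B(X)$ be the Thurston measure of the set of measured laminations of length at most $1$ in $X$.

\begin{theorem}\label{main}
For every $g\geq2$ there is a constant $c_g>0$ such that every closed orientable hyperbolic surface $X$ of genus $g$ satisfies
$$\lim_{L\to\infty}\frac{\#\{\text{minimal spines of $X$ of length}\leq L\}}{L^{6g-6}}=c_g\,B(X).$$
\end{theorem}

The function $B$ is proper on moduli space \cite{M1}. The leading coefficient therefore behaves like the total number of minimal spines on flat tori, which is also proper \cite{MNPR}.

Minimal spines are in fact abundant among all spines. We define the length of an isotopy class of trivalent spines as the infimum of the lengths of the maps homotopic to the inclusion. Each class contains at most one minimal spine, and that spine realizes the infimum.

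\begin{theorem}\label{proportion}
Among the isotopy classes of trivalent spines of length at most $L$ in $X$, the proportion of those containing a minimal spine converges as $L\to\infty$. The limit $p_g$ depends only on the genus, it is rational, and $0<p_g<1$.
\end{theorem}

It is natural to expect that a long minimal spine usually has only long edges. The opposite is true. We call \emph{tripod} a tree made of three edges with a common vertex.

\begin{theorem}\label{shape}
Fix $X$ and $0<\varepsilon<1$. Among the minimal spines of $X$ of length at most $L$, the proportion of those with the following properties tends to $1$ as $L\to\infty$:
\begin{enumerate}
\item every edge is either shorter than $\varepsilon$ or longer than $1/\varepsilon$;
\item the edges shorter than $\varepsilon$ form a non-empty disjoint union of tripods.
\end{enumerate}
\end{theorem}

The short tripods explain where the difficulty in Theorem \ref{main} lies. Six long edges leave a short tripod, in three almost parallel pairs. The widths of the three pairs are exponentially small, and they must satisfy the triangle inequalities. Since the two largest must then be comparable, this looks like a condition of codimension one on the exponents, which would force $c_g=0$. We overcome it by letting a single edge determine two of the widths, so that their leading terms agree identically.

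\smallskip

A second problem raised in \cite{MNPR} concerns the \emph{spine systole} $\Spy(X)$, the length of a shortest spine of $X$. Its global minima are shown there to be the extremal surfaces, and it is asked whether $\Spy$ is a Morse function in the topological sense. The tools set up for the count also settle this.

\begin{theorem}\label{morse}
The spine systole is a topological Morse function on Teichm\"uller space.
\end{theorem}

The closest earlier count that we know is due to Erlandsson and Souto \cite{ES}. They consider all geodesic maps with angles $\frac{2\pi}3$ from a trivalent graph to $X$, not necessarily injective. These grow exponentially in number, and most of them have only long edges. Theorem \ref{main} is to their result as the count of simple closed geodesics is to the count of all closed geodesics.

Our proof uses the equidistribution theorem of Rafi and Souto \cite{RS}, which rests on work of Mirzakhani \cite{M2}. That algebraic functions on Teichm\"uller space become piecewise linear at infinity is an idea present in \cite{MS, M2}, and our Lemma \ref{tropical} is a version of the theory of logarithmic limit sets \cite{Be, Al}. These tools give the existence of the limits. Their positivity comes from the construction of polygons in Section \ref{polygons}. Theorem \ref{morse} combines a theorem of Akrout \cite{Ak} with an adaptation of a computation of Wolf \cite{W}; see \cite{G} for related functions.

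We have not computed $p_g$ in any genus, and our description of the minimal spines of $X$ is asymptotic: it is not a complete list.

\section{Preliminary definitions}

\subsection{Spines.}
Let $S$ be a closed oriented surface of genus $g\geq2$, with Teichm\"uller space $\T$ and mapping class group $\Mod$. We set
$$d=6g-6.$$
A trivalent spine $\Gamma\subset S$ has $4g-2$ vertices and $6g-3$ edges. No embedded loop in $\Gamma$ is null-homotopic in $S$, since it would disconnect $S\setminus\Gamma$. The isotopy classes of trivalent spines form finitely many $\Mod$-orbits. The stabilizer $\Mod_\Gamma$ of a class is finite, because a homeomorphism preserving $\Gamma$ is determined up to isotopy by its action on the oriented edges.

\subsection{Laminations and currents.}
We recall some standard facts from \cite{Bo, FLP, PH}. The cone $\Cur$ of geodesic currents on $S$ is locally compact and metrizable, and has a continuous intersection form $\iota$. It contains the closed curves and a copy of $\T$. For $Y\in\T$, the number $\iota(Y,\gamma)$ is the length $\ell_\gamma(Y)$ of the geodesic homotopic to $\gamma$, while $\iota(Y,Y)$ depends only on $g$. The currents with zero self-intersection form the space $\ML$ of measured laminations. The closure of $\T$ in the projectivization of $\Cur$ is Thurston's compactification, a closed ball with interior $\T$.

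We say that a sequence $(Y_n,L_n)$ in $\T\times\R$ \emph{tends to} $\lambda$ if $L_n\to\infty$ and $Y_n/L_n\to\lambda$ in $\Cur$. In that case $\lambda\in\ML$. Every $\lambda\in\ML$ arises in this way.

Dehn--Thurston coordinates identify $\ML$ with $(\R_{\geq0}\times\R)^{3g-3}$, up to some identifications on the boundary. The Thurston measure $\mu$ is a constant multiple of the Lebesgue measure. By a system of \emph{walls} we mean the boundary of this cone together with finitely many rational linear hyperplanes. The components of the complement are the \emph{chambers}.

There are simple closed curves $\gamma_1,\dots,\gamma_{9g-9}$ such that $\lambda\in\ML$ is determined by the numbers $\iota(\lambda,\gamma_j)$. For a suitable system of walls, these are rational linear functions on each chamber. The curves $\gamma_j$ fill $S$, so the function
$$N(\alpha)=\sum_j\iota(\alpha,\gamma_j)$$
is proper on $\Cur$ and vanishes only at $0$.

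A measured lamination is \emph{maximal} if the complement of its support consists of ideal triangles. There are then $4g-4$ triangles. It is well known that $\mu$-almost every lamination is maximal.

\begin{theorem}[Rafi--Souto {\cite[Theorem 1.2]{RS}}]\label{RS}
Let $\alpha$ be a filling current and put $B(\alpha)=\mu\{\lambda\mid\iota(\alpha,\lambda)\leq1\}$. As $L\to\infty$ we have the weak-$*$ convergence of measures on $\Cur$
$$\frac1{L^d}\sum_{\phi\in\Mod}\delta_{\phi(\alpha)/L}\longrightarrow\frac{B(\alpha)}{b_g}\,\mu,$$
where $b_g>0$ depends only on $g$.
\end{theorem}

This applies to points of $\T$ and to filling curves. We will use the following consequence. Let $\Omega_L\subset\Mod$ be such that the currents $\phi(\alpha)/L$ with $\phi\in\Omega_L$ stay in a fixed compact set. Their limit points as $L\to\infty$ form a compact set $Z\subset\ML$. Every compact neighbourhood of $Z$ contains all these currents for large $L$, and hence
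\begin{equation}\label{upper}
\limsup_{L\to\infty}L^{-d}\,\#\Omega_L\leq\frac{B(\alpha)}{b_g}\,\mu(Z).
\end{equation}

\subsection{The length of a spine.}
We use the hyperboloid model of $\matH^2$. We normalize the holonomy $\rho_Y\colon\pi_1(S)\to{\rm SO}^+(2,1)$ of $Y\in\T$ by prescribing three fixed points at infinity of two standard generators. This identifies $\T$ with a connected component of a semialgebraic set of representations. So $\T$ is a semialgebraic set of dimension $d$, and $\exp\ell_\gamma$ is a semialgebraic function on it for every closed curve $\gamma$. We refer to \cite{BCR} for semialgebraic geometry.

Let $\Gamma$ be a trivalent spine and $\tilde\Gamma$ its preimage in the universal cover. A \emph{placement} of $\Gamma$ in $Y$ is a $\rho_Y$-equivariant map $p$ from the vertices of $\tilde\Gamma$ to $\matH^2$. The placements form a copy of $(\matH^2)^{4g-2}$. Let $E(Y,p)$ be the sum, over the edges of $\Gamma$, of the distance between the images of the endpoints of a lift. The length of the class of $\Gamma$ is
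$$\ell_\Gamma(Y)=\inf_pE(Y,p).$$
We let $U_\Gamma\subset\T$ be the set of all $Y$ in which $\Gamma$ is isotopic to a minimal spine.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item The function $\exp\ell_\Gamma$ and the set $U_\Gamma$ are semialgebraic.
\item There is a constant $\Lambda$ such that $N\leq\Lambda\ell_\Gamma$ on $\T$.
\item If $Y\in U_\Gamma$, a minimal spine isotopic to $\Gamma$ gives the only minimum point of $E(Y,\cdot)$. In particular it is unique and has length $\ell_\Gamma(Y)$.
\item The set $U_\Gamma$ is open, and on it the minimum point depends smoothly on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y\in U_\Gamma$ if and only if some placement sends the $12g-6$ corners of a face of $\tilde\Gamma$, in order, to the vertices of a positively oriented convex polygon with angles $\frac{2\pi}3$. Indeed, a minimal spine yields such a polygon. Conversely, by gluing the sides of such a polygon we get a hyperbolic structure on $S$ in which $\Gamma$ is minimal, and this structure is $Y$ because its holonomy is $\rho_Y$. This condition on $(Y,p)$ is semialgebraic, and so is the function $\exp E$. The Tarski--Seidenberg theorem gives (1).

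Each $\gamma_j$ is homotopic to a fixed edge loop in $\Gamma$, which gives (2).

The function $E(Y,\cdot)$ is convex, because the distance of $\matH^2$ is. At the placement given by a minimal spine it is smooth and has vanishing gradient. The second variation of the length of an edge is non-negative, and is zero only if both endpoints move tangentially to the edge. A non-zero vector at a vertex is not tangent to all three edges, so the Hessian is positive definite. This proves (3). By the implicit function theorem the critical point persists and varies smoothly with $Y$. Three unit vectors with sum zero form angles $\frac{2\pi}3$, and strict convexity of the polygon is an open condition, so (4) follows.
\end{proof}

\section{The number of minimal spines}

In this section we prove that the limits in Theorems \ref{main} and \ref{proportion} exist, and we reduce the remaining assertions to a statement about a single spine.

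\subsection{Semialgebraic functions at infinity.}

\begin{lemma}\label{tropical}
Let $F\colon\T\to(0,\infty)$ be semialgebraic, not necessarily continuous. There are a system of walls and a function $f$, rational linear on each chamber, such that
$$\frac{\log F(Y_n)}{L_n}\longrightarrow f(\lambda)$$
whenever $(Y_n,L_n)$ tends to a point $\lambda$ of a chamber.
\end{lemma}

\begin{proof}
We may work in a chamber on which all the functions $\iota(\cdot,\gamma_j)$ are linear. As they determine the lamination, $d$ of them form a system $a=(a_1,\dots,a_d)$ of rational linear coordinates. Let $u_1,\dots,u_d$ be the corresponding functions $\exp\ell_{\gamma_j}$. If $(Y_n,L_n)$ tends to $\lambda$, then $L_n^{-1}\log u_j(Y_n)\to a_j(\lambda)$.

The function $F$ is continuous outside a semialgebraic set $Z\subset\T$ of dimension less than $d$. The sets $u(Z)\subset\R^d$ and $(u,F)(\T)\subset\R^{d+1}$ have positive codimension. Hence there are non-zero polynomials $Q$ and $P_k$, with $k$ in a non-empty finite set, such that
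$$Q(u)=0\ \text{ on }Z,\qquad\sum_kP_k(u)F^k=0\ \text{ on }\T.$$
We add the walls $\langle m-m',a\rangle=0$ for all distinct multi-indices $m,m'$ appearing in these polynomials. On each new chamber, each polynomial has one monomial that dominates the others along every sequence $(Y_n,L_n)$ tending to a point $\lambda$ of the chamber. Therefore $Y_n\notin Z$ for large $n$, and $L_n^{-1}\log|P_k(u(Y_n))|\to\langle m_k,a(\lambda)\rangle$ for some multi-index $m_k$.

In a vanishing sum with a fixed number of terms, the two terms of largest modulus have bounded ratio. So $L_n^{-1}\log F(Y_n)$ is bounded, and each of its limit points equals
$$\frac{\langle m_k-m_l,a(\lambda)\rangle}{l-k}$$
for some $k\neq l$. Let $f_1,\dots,f_r$ be the distinct linear functions of this form. We add the walls $f_i=f_j$.

Now fix $\lambda$ in a chamber and put $G=(\log F)/N$. The set $Z$ does not accumulate at the point $[\lambda]$ of Thurston's boundary, and all limit values of $G$ at $[\lambda]$ are among the distinct numbers $f_i(\lambda)/N(\lambda)$. The point $[\lambda]$ has arbitrarily small neighbourhoods whose intersection with $\T$ is connected. On a small enough one, $G$ is continuous and hence stays close to just one of these numbers. So a single $f_i$ gives the limit for all sequences tending to $\lambda$, or to a point near $\lambda$. The index $i$ is locally constant, hence constant on the chamber.
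\end{proof}

\subsection{Good and bad chambers.}
Fix a trivalent spine $\Gamma$. We apply Lemma \ref{tropical} to $\exp\ell_\Gamma$, and to the function that equals $\exp\ell_\Gamma$ on $U_\Gamma$ and $1$ elsewhere. We obtain a common system of walls and two functions $f_\Gamma$ and $f'_\Gamma$. By Lemma \ref{basic} we have $f_\Gamma\geq N/\Lambda>0$ on the chambers.

Let $(Y_n,L_n)$ tend to a point $\lambda$ of a chamber. If $Y_n\in U_\Gamma$ for infinitely many $n$ then $f'_\Gamma(\lambda)=f_\Gamma(\lambda)$, and if $Y_n\notin U_\Gamma$ for infinitely many $n$ then $f'_\Gamma(\lambda)=0$. These cases exclude each other, and by continuity the same one occurs throughout the chamber. Thus each chamber is of one of two kinds:
\begin{itemize}
\item \emph{good}, if every sequence tending to one of its points eventually lies in $U_\Gamma$;
\item \emph{bad}, if every such sequence eventually lies outside $U_\Gamma$.
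\end{itemize}
Let $A'_\Gamma$ be the set of points of the chambers where $f_\Gamma<1$, and let $A_\Gamma\subset A'_\Gamma$ be the part that lies in good chambers. Both are finite disjoint unions of open rational polytopes.

\begin{lemma}\label{count}
For every $X\in\T$ we have
$$\lim_{L\to\infty}L^{-d}\,\#\{\phi\in\Mod\mid\phi(X)\in U_\Gamma,\ \ell_\Gamma(\phi(X))\leq L\}=\frac{B(X)}{b_g}\,\mu(A_\Gamma).$$
If the condition $\phi(X)\in U_\Gamma$ is dropped, the same holds with $A'_\Gamma$ in place of $A_\Gamma$.
\end{lemma}

\begin{proof}
The set $\Omega_L$ to be counted is contained in $\Omega^0_L=\{\phi\mid N(\phi(X))\leq\Lambda L\}$. By Theorem \ref{RS}, $L^{-d}\,\#\Omega^0_L$ converges to $B(X)\mu(A^0)/b_g$, where $A^0=\{N\leq\Lambda\}\cap\ML$. Disregard the walls and the set $\{f_\Gamma=1\}$, which are null. Then the limit points of $\phi(X)/L$ lie in $A_\Gamma$ for $\phi\in\Omega_L$, and in $A^0\setminus A_\Gamma$ for $\phi\in\Omega_L^0\setminus\Omega_L$. The two upper bounds given by \eqref{upper} add up to the limit for $\Omega^0_L$, so both are attained as limits. The second assertion is proved in the same way.
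\end{proof}

The next section is devoted to the following.

\begin{proposition}\label{both}
For every $g\geq2$ there is a trivalent spine with both a good chamber and a bad chamber.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{proportion}]
The class of $\phi^{-1}(\Gamma)$ has length $\ell_\Gamma(\phi(X))$ in $X$. It contains a minimal spine exactly when $\phi(X)\in U_\Gamma$, and that spine is unique and has this length. Each class in the orbit of $\Gamma$ arises from $\#\Mod_\Gamma$ mapping classes. Summing Lemma \ref{count} over representatives of the orbits, we find that both limits exist, with
$$c_g=\frac1{b_g}\sum_\Gamma\frac{\mu(A_\Gamma)}{\#\Mod_\Gamma},\qquad
p_g=\sum_\Gamma\frac{\mu(A_\Gamma)}{\#\Mod_\Gamma}\bigg/\sum_\Gamma\frac{\mu(A'_\Gamma)}{\#\Mod_\Gamma}.$$
Rational polytopes have rational volume, so $p_g$ is rational. Proposition \ref{both} gives $c_g>0$ and $0<p_g<1$.
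\end{proof}

\section{Polygons}\label{polygons}

We prove Proposition \ref{both} by constructing hyperbolic surfaces from polygons. We prescribe the lengths of $d$ edges of a spine, and we solve for the remaining three.

\subsection{The graph.}
We start in genus $2$. Take six vertices $v_0,\dots,v_5$, three \emph{short} edges $s_i$ oriented from $v_0$ to $v_i$ for $i=1,2,3$, and six oriented \emph{long} edges
$$e_1=v_1v_2,\quad e_2=v_1v_4,\quad e_3=v_3v_4,\quad e_4=v_3v_5,\quad e_5=v_5v_2,\quad e_6=v_5v_4.$$
A bar denotes the opposite orientation. We attach a disc along the closed path
\begin{equation}\label{word}
\underbrace{\bar e_1\,e_2\,\bar e_3\,e_4\,e_5}_{C_1}\ \bar s_2\,s_1\
\underbrace{e_1\,\bar e_5\,e_6\,\bar e_2}_{C_2}\ \bar s_1\,s_3\
\underbrace{e_3\,\bar e_6\,\bar e_4}_{C_3}\ \bar s_3\,s_2 .
\end{equation}
The path crosses each edge once in each direction and never backtracks. Since the graph is trivalent, the three corners at each vertex form a single cycle. We thus get a closed orientable surface with $\chi=6-9+1=-2$, and the graph is a spine of it.

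For $g\geq3$ we take in addition a trivalent spine of a surface of genus $g-2$. We join an interior point of one of its edges to an interior point of $e_6$ by a new edge, attached on the side of $e_6$ that appears in $C_3$. In \eqref{word} the edge $e_6$ is now subdivided, and $C_3$ makes a detour that crosses every added edge twice. We declare all edges other than the $s_i$ to be long.

In all cases we obtain a trivalent spine $\Gamma$ of $S$ with a short tripod and $d$ long edges. We call $C_1,C_2,C_3$ the \emph{chains}. The $i$-th \emph{cap} is the part of the boundary of the disc between $C_i$ and $C_{i+1}$, including its vertices. Indices of chains and caps are taken modulo $3$.

Assign a length $a_e>0$ to each long edge. We write $a_j$ for the length of $e_j$, and $a_0$ for the total length of the added edges, with $a_0=0$ if $g=2$. The chain $C_i$ has length $l_{i-1}+l_i$, where
\begin{equation}\label{legs}
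l_1=a_1+a_2+a_5-a_0,\qquad l_2=a_6+a_0,\qquad l_3=a_3+a_4+a_0.
\end{equation}
We put $x_e=\exp(-a_e)$ and $z_i=\exp(-l_i)$. The sum of $x_e$ over the two long sides adjacent to the $i$-th cap is
\begin{equation}\label{y}
y_1=x_5+x_1,\qquad y_2=x_2+x_3,\qquad y_3=x_4+x_1.
\end{equation}
The fact that $x_1$ appears in both $y_1$ and $y_3$ is the reason for choosing this graph.

\subsection{Closing the polygon.}
We draw in $\matH^2$ a polygonal line following \eqref{word}, with long sides of lengths $a_e$, turning left at every vertex. The remaining data depend on a small parameter $\sigma\in\R^3$, in one of two ways. We use the same letter for a short edge and its length.
\begin{itemize}
\item[$(+)$] Here $\sigma=(s_1,s_2,s_3)$ and all exterior angles are $\frac\pi3$.
\item[$(-)$] Here $\sigma=(\theta,s_2,s_3)$ and the edge $s_1$ is contracted to a point. The exterior angles are $\frac{2\pi}3+\theta$ at the corners $\bar s_2e_1$ and $\bar e_2s_3$, they are $\frac\pi3-\theta$ at the corners $\bar s_3s_2$ and $\bar e_1e_2$, and they are $\frac\pi3$ elsewhere.
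\end{itemize}
In both cases the interior angles at each vertex of the graph add up to $2\pi$.

We represent unit tangent vectors of $\matH^2$ by real $2\times2$ matrices of positive determinant, up to scalars. Put
$$T(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
R_\varphi=\begin{pmatrix}\cos\frac\varphi2&-\sin\frac\varphi2\\ \sin\frac\varphi2&\cos\frac\varphi2\end{pmatrix},\qquad
D(x)=\begin{pmatrix}1&0\\0&x\end{pmatrix}.$$
Right multiplication by $T(s)$, or by $D(e^{-s})$, moves a vector forward by $s$. Right multiplication by $R_\varphi$ turns it by $\varphi$, and we orient $\matH^2$ so that this is a left turn. The second column of a matrix represents the backward endpoint in $\partial\matH^2=\mathbb{RP}^1$ of its geodesic.

Let $K_i(\sigma)$ be the product of the matrices $R_\varphi$ and $T(s)$ along the $i$-th cap. For instance, in case $(+)$ we have $K_1=R_{\pi/3}T(s_2)R_{\pi/3}T(s_1)R_{\pi/3}$. Always $K_i(0)=R_\pi$. The upper left entry of $R_\varphi T(s)R_{\pi-\varphi}$ is $\sin\varphi\,\sinh\frac s2$, and that of $R_{\pi+\theta}$ is $-\sin\frac\theta2$. Hence the linear parts $\kappa_i(\sigma)$ of the upper left entries of the $K_i$ are
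\begin{equation}\label{kappa}
\begin{aligned}
(+)\quad&\kappa_1=\tfrac{\sqrt3}4(s_1+s_2),&&\kappa_2=\tfrac{\sqrt3}4(s_1+s_3),&&\kappa_3=\tfrac{\sqrt3}4(s_2+s_3),\\
(-)\quad&\kappa_1=\tfrac{\sqrt3}4s_2-\tfrac\theta2,&&\kappa_2=\tfrac{\sqrt3}4s_3-\tfrac\theta2,&&\kappa_3=\tfrac{\sqrt3}4(s_2+s_3)+\tfrac\theta2.
\end{aligned}
\end{equation}
In each case the three linear forms are independent.

\begin{lemma}\label{closing}
In both cases, if $x$ and $z$ are small enough there is a $\sigma$ with
\begin{equation}\label{solution}
\kappa_i(\sigma)=\frac{y_i}{\sqrt3}+O\big(|z|+|x|^2\big),\qquad i=1,2,3,
\end{equation}
for which the line closes up with the prescribed angles. If the short sides then have positive length, the line bounds a convex polygon.
\end{lemma}

\begin{proof}
Let $H_i$ be the product of the matrices $D(x_e)$ and $R_\varphi$ along the sides and the inner vertices of $C_i$. The line closes up if and only if
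$$W=H_1K_1H_2K_2H_3K_3$$
is a scalar matrix. Below, $O_2$ denotes an analytic function of $(\sigma,x)$ that vanishes to second order at the origin. We write $U_+(c)$ and $U_-(c)$ for the upper and lower unitriangular matrices with off-diagonal entry $c$.

At the origin, $H_i$ is a positive multiple of $D(0)$. Near the origin its upper left entry $h_i$ is therefore positive, and we have
$$H_i=h_i\,U_-(\xi_i)\,D(q_i)\,U_+(-\eta_i),\qquad q_i=\frac{\det H_i}{h_i^2}=\frac{z_{i-1}z_i}{h_i^2}.$$
Here $\xi_i=(H_i)_{21}/h_i$ and $\eta_i=-(H_i)_{12}/h_i$. If $e$ and $e'$ are the first and last sides of $C_i$, then $\xi_i=x_e/\sqrt3+O_2$ and $\eta_i=x_{e'}/\sqrt3+O_2$, since $\tan\frac\pi6=1/\sqrt3$.

The matrix $M_i=U_+(-\eta_i)K_iU_-(\xi_{i+1})$ has determinant $1$ and equals $R_\pi$ at the origin. We can thus write
$$M_i=U_-(\delta_i)\begin{pmatrix}m_i&-\beta_i\\1/\beta_i&0\end{pmatrix}$$
with $m_i,\beta_i,\delta_i$ analytic, and $\beta_i=1$, $\delta_i=0$ at the origin. The upper left entry is
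\begin{equation}\label{m}
m_i=\kappa_i(\sigma)-\eta_i-\xi_{i+1}+O_2=\kappa_i(\sigma)-\frac{y_i}{\sqrt3}+O_2.
\end{equation}
Now $W$ is conjugate to a positive multiple of $\prod_iD(q_i)M_i$. Using $D(q)U_-(\delta)=U_-(q\delta)D(q)$ and conjugating once more, we see that it is conjugate to a positive multiple of $A_1A_2A_3$, where
$$A_i=\begin{pmatrix}n_i&-\beta_i\\q_i/\beta_i&0\end{pmatrix},\qquad n_i=m_i-\beta_i\delta_{i+1}q_{i+1}.$$
Multiplying out, we find that $A_1A_2A_3=-n_1n_2n_3\,I$ provided that
\begin{equation}\label{frieze}
n_in_{i+1}=\beta_iq_{i+1}/\beta_{i+1},\qquad i=1,2,3.
\end{equation}
Let $w_1,w_2,w_3$ be the positive analytic functions of $(\sigma,x)$ determined by $w_iw_{i+1}=\beta_i/(\beta_{i+1}h_{i+1}^2)$. Then \eqref{frieze} holds if $n_i=w_iz_i$, that is, if
$$m_i-\beta_i\delta_{i+1}h_{i+1}^{-2}z_iz_{i+1}-w_iz_i=0,\qquad i=1,2,3.$$
We regard these as analytic equations in the independent variables $(\sigma,x,z)$. They hold at the origin, and by \eqref{m} their differential in $\sigma$ there is the invertible map $\kappa$. The implicit function theorem gives a solution $\sigma(x,z)=O(|x|+|z|)$, which satisfies \eqref{solution}. For this solution $W$ is a negative scalar.

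It remains to prove convexity. Consider the partial products of $W$ that end with a vertex, together with the empty product, and follow their second columns in $\R^2$. If $F$ and $FP$ are two partial products, the determinant of their second columns is $-P_{12}\det F$. For one side followed by one vertex we have $P_{12}<0$. So at each step the column turns counterclockwise by an angle less than $\pi$.

Next let $P$ be an initial part of $H_iK_i$ that ends with a vertex. At the origin, $P$ is a positive multiple of $D(0)R_\varphi$ with $\varphi\in\{\frac\pi3,\frac{2\pi}3,\pi\}$. Hence $P_{12}<0$ near the origin as well. It follows inductively that the column turns by less than $\pi$ in total along $H_iK_i$. The total angle along $W$ is then less than $3\pi$. It is an odd multiple of $\pi$ because $W$ is a negative scalar, so it equals $\pi$.

Thus the backward endpoint of the tangent vector winds exactly once around $\partial\matH^2$, and the closed line has rotation index one. In the Klein model it is a closed polygonal line of rotation index one that always turns to the same side, so it bounds a convex polygon.
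\end{proof}

\subsection{Two families of surfaces.}
We define two non-empty open cones in $\R_{>0}^d$:
\begin{align*}
\mathcal A_+&=\{a_1<a_2<2a_1,\quad a_e>a_2\text{ for every other long edge},\quad a_5>a_0\},\\
\mathcal A_-&=\{a_e>a_4\text{ for every other long edge},\quad a_5>a_0\}.
\end{align*}
By \eqref{legs}, all the $l_i$ exceed $a_2$ on $\mathcal A_+$ and exceed $a_4$ on $\mathcal A_-$. We fix $a\in\mathcal A_\pm$ and apply case $(\pm)$ of Lemma \ref{closing} to the lengths $ta$, letting $t\to\infty$.

\begin{lemma}\label{families}
For large $t$ we obtain a convex polygon, which glues up to a surface $Y_t(a)\in\T$. This surface lies in $U_\Gamma$ if $a\in\mathcal A_+$, and outside $U_\Gamma$ if $a\in\mathcal A_-$.
\end{lemma}

\begin{proof}
Suppose $a\in\mathcal A_+$. Then $x_2=o(x_1)$, while $x_3,x_4,x_5,|z|$ and $|x|^2$ are all $o(x_2)$. Equations \eqref{y}, \eqref{kappa} and \eqref{solution} give
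$$s_1+s_2=\tfrac43x_1+o(x_2),\qquad s_1+s_3=\tfrac43x_2+o(x_2),\qquad s_2+s_3=\tfrac43x_1+o(x_2).$$
The terms in $x_1$ cancel when we solve for $s_1$ and $s_3$, and we get
$$s_1\sim s_3\sim\tfrac23x_2,\qquad s_2\sim\tfrac43x_1.$$
All three are positive. So the polygon is convex, and gluing its sides produces a hyperbolic surface in which $\Gamma$ is a minimal spine.

Suppose $a\in\mathcal A_-$. Then $\kappa_3\sim x_4/\sqrt3$, while $\kappa_1$ and $\kappa_2$ are $o(x_4)$. Therefore
$$\tfrac32\theta=\kappa_3-\kappa_1-\kappa_2\sim x_4/\sqrt3,\qquad s_2\sim s_3\sim2\theta/\sqrt3,$$
and these quantities are positive. Again the polygon is convex and glues up to a hyperbolic surface $Y$. It gives a placement $p$ of $\Gamma$ in $Y$ in which $s_1$ has length zero.

We check that $p$ minimizes $E(Y,\cdot)$. All vertices other than $v_0$ and $v_1$ are balanced. At $v_0=v_1$ opposite angles are equal, so the two unit vectors along $e_1,e_2$ and the two along $s_2,s_3$ have opposite sums $u$ and $-u$. Moreover $|u|=2\cos(\frac\pi3+\frac\theta2)<1$. If $v_1$ and $v_0$ move with velocities $V_1$ and $V_0$, the one-sided derivative of $E$ is
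$$|V_1-V_0|-\langle u,V_1-V_0\rangle\geq0.$$
By convexity $p$ is a minimum point. It has an edge of length zero, so $Y\notin U_\Gamma$ by Lemma \ref{basic}(3).
\end{proof}

\subsection{Legal loops.}
We still have to show that the laminations approached by these surfaces are not confined to the walls. We borrow the language of gates from \cite{BH}.

Contract the short tripod to a vertex. Group the six half-edges at this vertex into three \emph{gates}, each consisting of the two that are adjacent to one cap. At every other vertex, let each half-edge be a gate. A closed edge path is \emph{legal} if it always leaves a vertex through a gate different from the one by which it entered. For a legal loop $\gamma$, let $n(\gamma)\in\R^d$ record how many times it crosses each long edge, in either direction.

As $t\to\infty$ the tripod shrinks to a point in $Y_t(a)$, and half-edges in different gates make angles tending to $\frac{2\pi}3$. A closed path made of boundedly many long geodesic segments, meeting at angles bounded away from zero, is longer than its geodesic representative by a bounded amount. Hence every legal loop satisfies
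\begin{equation}\label{legal}
\ell_\gamma(Y_t(a))=t\,\langle n(\gamma),a\rangle+O(1).
\end{equation}

\begin{lemma}\label{span}
The vectors $n(\gamma)$ of the legal loops span $\R^d$.
\end{lemma}

\begin{proof}
Consider the Markov chain on oriented long edges that moves to a uniformly chosen legal successor. At each vertex there are three gates of equal size, so the chain is doubly stochastic and has no transient states. Any two edges leaving the same vertex have a common legal predecessor, which enters through a gate used by neither. As the graph is connected, the chain is irreducible.

Let $b\in\R^d$ be orthogonal to all the $n(\gamma)$. By irreducibility there is a function $\psi$ on oriented edges such that $\psi(e')-\psi(e)=b_e$ whenever $e'$ is a legal successor of $e$. Using common predecessors, we see that $\psi(e)$ depends only on the initial vertex of $e$. So $b_e$ is the increment of a function on the vertices along $e$, and also along $\bar e$. Therefore $b_e=0$.
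\end{proof}

\begin{proof}[Proof of Proposition \ref{both}]
Choose $d$ legal loops with independent vectors $n(\gamma)$, and let $J\colon\ML\to\R^d$ be the continuous map given by the intersection numbers with them. By Lemma \ref{tropical}, applied to the functions $\exp\ell_\gamma$, we may add walls so that $J$ is linear on each chamber and hence on its closure. The image of the walls under $J$ then lies in finitely many hyperplanes.

Let $a\in\mathcal A_\pm$. By Lemma \ref{basic}(2) we have $N(Y_t(a))=O(t)$. So along some sequence $t\to\infty$ the pairs $(Y_t(a),t)$ tend to a lamination $\lambda_a$. By \eqref{legal}, $J(\lambda_a)$ is the image of $a$ under a fixed linear isomorphism. The cones $\mathcal A_\pm$ are open, so each contains a point $a$ for which $\lambda_a$ lies in a chamber. By Lemma \ref{families} this chamber is good for $\mathcal A_+$ and bad for $\mathcal A_-$.
\end{proof}

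\section{Typical minimal spines}

We now fix $X$ and look at long minimal spines from inside the surface.

\begin{proposition}\label{limit}
Let $\Gamma$ be a trivalent spine and $\gamma$ a closed curve. Let $\phi_n\in\Mod$ be such that $\phi_n(\Gamma)$ is isotopic to a minimal spine $\Gamma_n$ of $X$. Suppose that $\phi_n(\gamma)/L_n$ converges to a maximal lamination $\lambda$ for some $L_n\to\infty$. Then, along a subsequence, the length of every edge of $\Gamma_n$ tends to $0$ or to $\infty$, and the edges of the first kind form a non-empty disjoint union of tripods.
\end{proposition}

\begin{proof}
We pass to a subsequence along which the vertices and the directions of the half-edges converge in $X$, and the edge lengths converge in $[0,\infty]$. An edge is \emph{bounded} if its limit length is finite, \emph{short} if it is zero, and \emph{long} if it is infinite. A tilde denotes a lift to $\matH^2$. We proceed in four steps.

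\medskip
\textbf{Step 1:} \textit{Every leaf of $\tilde\lambda$ is a limit of edges of $\tilde\Gamma_n$ whose endpoints tend to the ideal endpoints of the leaf.}

The closed geodesic $\gamma_n$ in the class $\phi_n(\gamma)$ is homotopic to a loop of $k$ edges in $\Gamma_n$, with $k$ independent of $n$. Lift the loop and project its vertices orthogonally to the corresponding lift of $\gamma_n$. This marks at most $k$ points on $\gamma_n$. The part of $\gamma_n$ within distance $r$ of the marks, measured along $\gamma_n$, has length at most $2kr$.

On the other hand, the time that $\gamma_n$ spends in any neighbourhood of a vector tangent to $\lambda$ tends to infinity. So, given a leaf and a point on it, we find lifts of $\gamma_n$ converging to the leaf whose marks go to infinity away from that point. Some edge of the lifted loop has its two endpoints projecting to opposite sides of the point. These edges converge as required.

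\medskip
\textbf{Step 2:} \textit{The bounded edges form trees, each lying in an ideal triangle.}

Let $K$ be a component of the subgraph formed by all vertices and all bounded edges. Take a component $\tilde K_n$ of its preimage, with a base vertex converging in $\matH^2$. Let $\hat K_n$ be the union of $\tilde K_n$ and the adjacent long edges. It converges to a connected union $\hat K$ of segments and rays.

A connected subset of $\tilde\Gamma_n$ that contains a vertex and lies in a fixed disc misses every edge whose endpoints are outside the disc. By Step 1, the set $\hat K$ therefore lies on one closed side of each leaf of $\tilde\lambda$.

The short edges form a forest, because a spine contains no null-homotopic embedded loop. Some vertex of $K$ thus meets two edges that are not short. Hence $\hat K$ contains two segments at an angle $\frac{2\pi}3$. One of them is not contained in a leaf, so it meets an open complementary triangle $\Delta$. It follows that $\hat K\subset\overline\Delta$, and that every ray of $\hat K$ ends at a vertex of $\Delta$.

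The stabilizer of $\tilde K_n$ in $\pi_1(X)$ is independent of $n$ for large $n$. It preserves $\hat K$, hence $\Delta$, and so it is trivial. Thus every loop in $K$ is null-homotopic, and $K$ is a tree.

\medskip
\textbf{Step 3:} \textit{Each $K$ is a vertex or a tripod of short edges.}

Suppose that $m$ long edges leave $\tilde K_n$, so that $K$ has $m-2$ vertices. Let $\xi_1,\dots,\xi_m$ be the endpoints of the limit rays, in the cyclic order of the planar tree. The long edges are disjoint and exit any large disc in this same order. Since $\Delta$ has three vertices, $\xi_j\neq\xi_{j+1}$ for at most three indices $j$.

The path in $\hat K_n$ from the $j$-th long edge to the next one passes through $b_j\geq1$ vertices, turning by $\frac\pi3$ to the same side at each. Every vertex has three corners, so
\begin{equation}\label{corners}
\sum_j(b_j-3)=3(m-2)-3m=-6.
\end{equation}

Suppose that $\xi_j=\xi_{j+1}$, and place this point at $\infty$ in the upper half-plane. Along the limit path, consider the angle between the direction of travel and the downward vertical. It starts at $0$ and ends at $\pi$. It increases by $\frac\pi3$ at each vertex. While in $(0,\pi)$, it strictly decreases along a geodesic segment and remains positive. Hence $b_j\geq3$, and if $b_j=3$ then the two inner edges of the path are short.

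Now \eqref{corners} leaves only one possibility. Exactly three indices have $\xi_j\neq\xi_{j+1}$, these have $b_j=1$, and all the others have $b_j=3$. In particular the rays of $\hat K$ reach all three vertices of $\Delta$. Every edge of $K$ lies on a path with $b_j=3$, so it is short.

If $K$ is not a vertex, take a vertex $v_1$ of valence one in $K$, with neighbour $v_0$. The two paths containing the edge $v_0v_1$ have three vertices each, so $v_0$ has two further neighbours $v_2,v_3$ in $K$, and these paths leave $K$ at $v_2$ and at $v_3$. The path through $v_2,v_0,v_3$ already has three vertices, so it too leaves $K$ at $v_2$ and at $v_3$. Thus $K$ is a tripod.

\medskip
\textbf{Step 4:} \textit{Some $K$ is a tripod.}

Suppose that two components $K$ and $K'$ have lifts in the same triangle $\Delta$. Take a large disc, and three disjoint arcs on its boundary that contain the exit points of the rays going to the three vertices of $\Delta$. For large $n$, the parts of $\hat K_n$ and $\hat K'_n$ in the disc are disjoint trees, and each meets all three arcs. This is impossible in a disc.

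So there are at most $4g-4$ components $K$. As there are $4g-2$ vertices, some component is not a single vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Fix a trivalent spine $\Gamma$ and a filling curve $\gamma$. Let $\Omega_L$ be the set of $\phi$ such that $\phi(\Gamma)$ is isotopic to a minimal spine of $X$ that has length at most $L$ and violates (1) or (2). The currents $\phi(\gamma)/L$ with $\phi\in\Omega_L$ have bounded length in $X$, so they stay in a compact set. By Proposition \ref{limit} none of their limit points is maximal. Hence \eqref{upper} gives $\#\Omega_L=o(L^d)$. We sum over the finitely many orbits of spines and compare with Theorem \ref{main}.
\end{proof}

\section{The spine systole}

A continuous function on a manifold is \emph{topologically Morse} if near each point it is, in some topological chart and up to a constant, a non-zero linear form or a non-degenerate quadratic form. Akrout \cite{Ak} proved that the minimum of finitely many smooth functions with positive definite Hessians on a Riemannian manifold has this property. We verify that $\Spy$ is locally such a minimum.

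\begin{lemma}\label{hessian}
The Weil--Petersson Hessian of $\ell_\Gamma$ is positive definite on $U_\Gamma$.
\end{lemma}

\begin{proof}
Let $g_0$ be the metric of $X\in U_\Gamma$. By \cite[Section 3]{W}, a non-constant Weil--Petersson geodesic through $X$ is represented to second order by hyperbolic metrics
$$g_t=g_0+2t\,h+t^2\big(|h|^2+\omega\big)g_0+O(t^3).$$
Here $h\neq0$ is the real part of a holomorphic quadratic differential, $|h|$ is its operator norm, and $\omega=-2(\Delta-2)^{-1}|h|^2$, with $\Delta$ the Laplacian. The function $\omega$ is positive by the maximum principle. We also view $h$ as a symmetric endomorphism; it is traceless and satisfies the Codazzi equation.

By Lemma \ref{basic}(4) the minimal spine of $g_t$ varies smoothly. Let $c_t$ be one of its edges, with $c_0$ parametrized by arc length, unit tangent $\tau$ and unit normal $\nu$. Let $V$ and $V_1$ be the velocity and the covariant acceleration of the variation at $t=0$. A prime denotes the covariant derivative along $c_0$. Since the curvature is $-1$, we have $g_t(c_t',c_t')=1+2tP+t^2Q+O(t^3)$, where
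\begin{align*}
P&=\langle V'+h\tau,\tau\rangle,\\
Q&=|h|^2+\omega+2(\nabla_Vh)(\tau,\tau)+4h(V',\tau)+|V'|^2+\langle V,\nu\rangle^2+\langle V_1,\tau\rangle'.
\end{align*}
The second derivative of the length of $c_t$ is the integral of $Q-P^2$. The Codazzi equation gives $(\nabla_Vh)(\tau,\tau)=h(V,\tau)'-h(V',\tau)$, and moreover $|h\tau|=|h|$. Therefore
$$Q-P^2=\omega+\langle V,\nu\rangle^2+\langle V'+h\tau,\nu\rangle^2+\langle2hV+V_1,\tau\rangle'.$$
When we integrate and sum over the edges, the last term contributes zero, because the three unit tangents at each vertex have sum zero. What remains is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
We use from \cite{MNPR} that $\Spy$ is continuous, and that shortest spines exist and are minimal. Fix $X\in\T$, and let $\mathcal F$ be the set of classes of its shortest spines. Lemma \ref{basic}(2) and the properness of $N$ imply that only finitely many classes have length in $X$ below any given bound. In particular $\mathcal F$ is finite. We claim that
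$$\Spy=\min_{\Gamma\in\mathcal F}\ell_\Gamma\qquad\text{near }X.$$
The inequality $\leq$ holds because the sets $U_\Gamma$ are open. If the claim fails, there are surfaces $Y_n\to X$ with shortest spines in classes outside $\mathcal F$. These classes have bounded length in $X$, so we may suppose that they are all equal to one class $\Gamma$.

The corresponding convex polygons have bounded perimeter and area $4\pi(g-1)$. After applying deck transformations and passing to a subsequence, they converge to a non-degenerate convex polygon of perimeter $2\Spy(X)$. If no side collapses, then $\Gamma\in\mathcal F$, a contradiction.

Otherwise the collapsed edges of $\Gamma$ form a forest, since a spine has no null-homotopic embedded loop. Consider a tree of this forest, with $m\geq4$ outgoing half-edges. It gives $m$ corners of the limit polygon. If $b_j$ vertices merge at the $j$-th corner, the angle there is $\pi-b_j\frac\pi3$, and by \eqref{corners} these angles add up to $2\pi$. So gluing the remaining sides gives a hyperbolic surface with holonomy $\rho_X$, which is $X$. The sides form a spine of length $\Spy(X)$ with a vertex of valence $m\geq4$. This is again a contradiction, and the claim is proved.

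The theorem now follows from Lemma \ref{hessian} and Akrout's theorem.
\end{proof}

\end{document}
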